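\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\n}{\bar n}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Absence of a hump and onset of a dip in the energy fluctuation of Fermi gas under power law potential $U=\sum_{i=1}^d c_i|x_i/a_i|^{n_i}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shape of the energy fluctuation $\Delta\epsilon^2$ as a function of temperature is determined rigorously for an ideal Fermi gas with density of states $\propto\epsilon^{\chi-1}$, for every real $\chi>0$. This covers all power law traps in all dimensions. The scaled fluctuation $\Delta\epsilon^2/(kT)^2$ never has a hump. It decreases monotonically to its classical value if and only if $\chi\le3$. For $\chi>3$ it falls below the classical value and has exactly one minimum, whose height increases from $3$ to $\pi^2$ as $\chi$ goes from $3$ to $\infty$. A threshold of the same kind is proved for every linear combination of kinetic and potential energies. We also correct the published degenerate expansion and obtain a sharp criterion for gases with exclusion statistics.
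\end{abstract}

\section{Introduction}
In a classical ideal gas the variance $\Delta\epsilon^2$ of the energy of one particle equals $kT^2$ times the specific heat per particle. Biswas, Mitra and Bhattacharyya \cite{bmb} studied the failure of this relation for free and harmonically trapped quantum gases in three dimensions. They found a hump in $\Delta\epsilon^2/(kT)^2$ for trapped bosons and conjectured that a hump above the classical value signals a jump of the specific heat. Their plots for fermions showed no hump. Bosons in generic power law traps were treated in \cite{bose}. Faruk, Rahman, Debnath and Himel \cite{frdh} then expressed $\Delta\epsilon^2$ for fermions in such traps through Fermi functions, expanded it at low temperature, and again saw no hump in their plots. As far as we know, this observation has not been proved. It is not automatic, since the specific heat and chemical potential of an ideal Fermi gas do have humps in low dimension \cite{grether,sevilla}.

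In this paper we prove that there is no hump for any dimension, trap exponents or temperature. We also find a feature not reported in these works. Beyond a sharp threshold the scaled fluctuation has a single dip below its classical value, and the three dimensional harmonic trap lies exactly on the threshold. We first derive a formula for the fluctuation of any weighted sum of kinetic and potential energies, and state the results. Next we work out the degenerate and classical limits. The temperatures in between are then handled by counting sign changes. Such counting is a classical tool for moment inequalities \cite{kpb,karlin} and for the unimodality of ratios of integral transforms \cite{karp}. The variance, however, is quadratic in the occupation number, and our main step is to turn it into a linear transform to which the tool applies. Finally we consider exclusion statistics, which describes fermions with inverse square interaction.

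\section{Energy fluctuation of the trapped gas}
As in \cite{frdh}, we work in the semiclassical thermodynamic limit with the one particle energy
\begin{equation}
\epsilon=\sum_{i=0}^d\epsilon_i,\qquad \epsilon_0=b|\mathbf p|^l,\qquad \epsilon_i=c_i|x_i/a_i|^{n_i}\quad(i\ge1),
\end{equation}
all constants being positive. Put $\chi_0=d/l$, $\chi_i=1/n_i$ and $\chi=\sum_{i=0}^d\chi_i$. A direction with hard walls has $n_i=\infty$, and its term is omitted. The phase space measure is proportional to $\prod_i\epsilon_i^{\chi_i-1}d\epsilon_i$, so the density of states is proportional to $\epsilon^{\chi-1}$.

Let $x=\epsilon/kT$, $\eta=\mu/kT$, $z=e^\eta$ and $\n(x)=z/(z+e^x)$. The Fermi functions are
\begin{equation}\label{f}
f_s(\eta)=\frac1{\Gamma(s+1)}\int_0^\infty x^sA\n\,dx\quad(s>-1),\qquad A=-\partial_x\ln\n=1-\n .
\end{equation}
They are positive and real analytic in $\eta$. For $s>0$ we have $\Gamma(s)f_s=\int_0^\infty x^{s-1}\n\,dx$ and $f_s'=f_{s-1}$. We write
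\[
r_s=f_{s+1}/f_s ,
\]
and $r_s>1$ because $A<1$. The particle number is fixed throughout. With $\tau=T/T_F$ this means
\begin{equation}\label{N}
\Gamma(\chi+1)f_\chi=\tau^{-\chi},\qquad T\frac{d\eta}{dT}=-\chi r_{\chi-1}.
\end{equation}
Thus $\eta$ decreases from $+\infty$ to $-\infty$ as $T$ increases.

Consider the one particle observable $X=\sum_iw_i\epsilon_i$ with real weights, not all zero. Averages are taken over phase space with the normalized weight $\n$. Dirichlet's integral gives
\begin{equation}\label{mom}
\av{\epsilon_i}=kT\chi_ir_\chi,\qquad \av{\epsilon_i\epsilon_j}=(kT)^2\chi_i(\chi_j+\delta_{ij})r_\chi r_{\chi+1}.
\end{equation}
The classical variance of $X$ is $\Delta X^2_{\rm cl}=(kT)^2\sum_iw_i^2\chi_i$. The scaled fluctuation is therefore
\begin{equation}\label{R}
\frac{\Delta X^2}{\Delta X^2_{\rm cl}}=R_{\kappa,\chi}:=(\kappa+1)r_\chi r_{\chi+1}-\kappa r_\chi^2,
\qquad \kappa=\frac{(\sum_iw_i\chi_i)^2}{\sum_iw_i^2\chi_i}\in[0,\chi].
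\end{equation}
The kinetic energy has $\kappa=d/l$ and the potential energy has $\kappa=\sum_i1/n_i$. The total energy has $\kappa=\chi$, and $\Delta\epsilon^2=\chi(kT)^2R_{\chi,\chi}$ is Eq.~(4) of \cite{frdh}.

\begin{theorem}\label{main}
Let $\chi>0$ and $0\le\kappa\le\chi$.
\begin{enumerate}
\item[(a)] If $\kappa\le3$, then $R_{\kappa,\chi}$ decreases strictly from $\infty$ to $1$ as $T$ goes from $0$ to $\infty$.
\item[(b)] If $\kappa>3$, there is a temperature $T_*$ such that $R_{\kappa,\chi}$ decreases strictly from $\infty$ to a value below $1$ on $(0,T_*]$, and increases strictly to $1$ on $[T_*,\infty)$.
\item[(c)] In both cases the unscaled fluctuation $\Delta X^2$ increases strictly with $T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{depth}
For $\chi>3$ let $V_*(\chi)=\min_T\Delta\epsilon^2/(kT)^2$. Then $V_*$ is continuous and strictly increasing, with
\[
\lim_{\chi\downarrow3}V_*(\chi)=3,\qquad\lim_{\chi\to\infty}V_*(\chi)=\pi^2 .
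\]
As $\chi\to\infty$, the minimum lies at $T_*/T_F\sim1/(2\chi)$.
\end{theorem}

To separate the roles of $\kappa$ and $\chi$, define for $s>0$
\begin{equation}\label{defs}
q_s=r_s'=1-\frac{r_s}{r_{s-1}},\qquad
\omega_s=\frac{r_s-r_{s+1}}{r_{s-1}-r_s}=\frac{q_{s+1}(1-q_s)}{q_s},\qquad
\theta_\kappa=\frac{\kappa-1}{\kappa+1}.
\end{equation}
Lemma \ref{basic} below shows that $q_s>0$. Since $(r_sr_{s+1})'=r_sq_s(1+\omega_s)$ and $(r_s^2)'=2r_sq_s$,
\begin{equation}\label{Rp}
R_{\kappa,s}'=(\kappa+1)\,r_sq_s\,(\omega_s-\theta_\kappa).
\end{equation}
The task is thus to find how often $\omega_s$ crosses the level $\theta_\kappa$.

\section{Energy fluctuation in the degenerate and classical limits}
Put $t=\pi^2\tau^2/6$, $m=\mu/E_F$ and $F_p=\Gamma(p+1)\tau^pf_p$. The logarithm of the Sommerfeld expansion \cite{pathria} is
\[
\frac{\ln F_p}{p}=\ln m+(p-1)\frac t{m^2}+\frac{(p-1)(p^2-15p+21)}5\,t^2+O(t^3).
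\]
The condition $F_\chi=1$ gives $m^{-2}=1+2(\chi-1)t+O(t^2)$. Subtracting the case $p=\chi$ removes $\ln m$ and leaves
\begin{align*}
\ln F_{\chi+1}&=(\chi+1)\left[t+\tfrac15(3\chi^2-19\chi+11)t^2\right]+O(t^3),\\
\ln F_{\chi+2}&=2(\chi+2)\left[t+\tfrac15(3\chi^2-16\chi-2)t^2\right]+O(t^3).
\end{align*}
Now $\tau r_\chi=F_{\chi+1}/(\chi+1)$ and $\tau^2r_\chi r_{\chi+1}=F_{\chi+2}/[(\chi+1)(\chi+2)]$, so
\begin{equation}\label{low}
\tau^2R_{\kappa,\chi}=\frac{\chi+1-\kappa}{(\chi+1)^2(\chi+2)}+\frac{\pi^2\tau^2}{3(\chi+1)}
+\frac{(3\chi-8)(\chi+\kappa-1)}{90(\chi+1)}\pi^4\tau^4+O(\tau^6).
\end{equation}
In particular $R_{\kappa,\chi}\to\infty$ as $\eta\to\infty$. For the total energy,
\begin{equation}\label{lowE}
\frac{\Delta\epsilon^2}{E_F^2}=\frac{\chi}{(\chi+1)^2(\chi+2)}+\frac{\chi\,\pi^2\tau^2}{3(\chi+1)}
+\frac{\chi(2\chi-1)(3\chi-8)}{90(\chi+1)}\pi^4\tau^4+O(\tau^6).
\end{equation}
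This corrects both thermal coefficients printed in Eq.~(9) of \cite{frdh}. For $\chi=3/2$ and $\chi=3$ the first two terms agree with \cite{bmb}. The $\tau^4$ coefficients in these cases are $-7\pi^4/150$ and $\pi^4/24$, in place of the values $329\pi^4/2400$ and $163\pi^4/240$ of \cite{frdh}. The case $\chi=1$ gives a direct check. There $F_2=1+2t$ and $F_3=1+6t$ up to exponentially small terms, so $\Delta\epsilon^2/E_F^2\simeq\frac1{12}+t-t^2$, in agreement with (\ref{lowE}).

In the classical limit we use the convergent series $f_s=\sum_{j\ge1}(-1)^{j-1}z^j/j^s$. It gives
\begin{align}
r_s&=1+2^{-s-1}z+\left(\tfrac12\,4^{-s}-\tfrac23\,3^{-s}\right)z^2+O(z^3),\nonumber\\
R_{\kappa,s}&=1+(3-\kappa)\,2^{-s-2}z+O(z^2),\label{high}\\
\omega_s&=\tfrac12+\left[(4/3)^{s+2}-3\right]2^{-s-2}z+O(z^2).\label{highw}
\end{align}
For $s\ge3$ the bracket is positive. Hence $\omega_s>\frac12=\theta_3$ and $\omega_s'>0$ for all sufficiently negative $\eta$.

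\section{Energy fluctuation at arbitrary temperature}
We use two known facts about sign changes.
\begin{itemize}
\item[(D)] \emph{Descartes' rule} \cite{ps,karlin}. Let $u\not\equiv0$ be continuous on $(0,\infty)$ with $j$ sign changes. In its open interval of absolute convergence, $p\mapsto\int_0^\infty x^{p-1}u\,dx$ has at most $j$ zeros, counted with multiplicity. If it changes sign $j$ times, its signs occur in the same order as those of $u$.
\item[(K)] \emph{Karlin's theorem} \cite{karlin64}, restated in \cite{khare}. For real $\alpha\ge2$, all minors of order at most four of the kernel $(x-v)_+^\alpha$ are nonnegative. By variation diminishing \cite[Ch.~5]{karlin}, if $u$ has at most three sign changes, so does $x\mapsto\int(x-v)_+^\alpha u(v)\,dv$, provided the integral converges absolutely.
\end{itemize}
In this section $\av\cdot$ is the average with normalized weight $x^{s-1}\n$ on $x>0$.

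\subsection{Elementary inequalities}
\begin{lemma}\label{basic}
For $s>0$,
\[
0<q_s<\frac1{s+1},\qquad \frac1{q_{s+1}}>\frac1{q_s}+1,\qquad 0<\omega_s<1-2q_{s+1},\qquad q_{s+1}'>0 .
\]
\end{lemma}
\begin{proof}
We use only that $1/A=1+e^{\eta-x}$ is positive, strictly decreasing and strictly convex in $x$. Since $sr_s=\av x$, we have $sq_s=\av{xA}-\av x\av A>0$. The Cauchy--Schwarz inequality in (\ref{f}) gives $1-q_s=f_{s-1}f_{s+1}/f_s^2>s/(s+1)$.

Let $\alpha-\gamma x$ be the least squares linear fit to $1/A$ with weight $x^{s-1}A\n$. As $1/A$ is decreasing and positive, $\gamma>0$ and $\alpha>0$. The residual $\varphi=1/A-\alpha+\gamma x$ is strictly convex and orthogonal to $1$ and $x$. It therefore has two zeros $x_1,x_2$ and the sign of $(x-x_1)(x-x_2)$. Hence
\[
\int_0^\infty x^pA\n\,\varphi\,dx=\Gamma(p+1)f_{p+1}\left[1+\gamma(p+1)-\frac\alpha{r_p}\right]
\]
vanishes for $p=s-1,s$ and is positive for $p=s+1$. The second difference of the bracket gives $1/r_{s-1}-2/r_s+1/r_{s+1}<0$. After multiplication by $r_s$ this reads $q_{s+1}/(1-q_{s+1})<q_s$, which is the second claim. The third follows from $\omega_s=q_{s+1}(1/q_s-1)$. The fourth follows from
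\[
[\ln(1-q_{s+1})]'=\frac{q_{s+1}}{r_{s+1}}-\frac{q_s}{r_s}=\frac1{r_s}\left(\frac{q_{s+1}}{1-q_{s+1}}-q_s\right)<0.\qedhere
\]
\end{proof}

\subsection{Traps with $\chi\ge3$}
\begin{lemma}\label{two}
Let $s\ge3$ and $s-1\le\kappa\le s$. Then $R_{\kappa,s}(\eta)$ takes each value at most twice. Consequently there are no $\eta_1<\eta_2$ with $\omega_s(\eta_1)>\theta_\kappa>\omega_s(\eta_2)$.
\end{lemma}
\begin{proof}
Put $\beta=(s-\kappa)/(\kappa+1)$, so that $0\le\beta\le\frac13$. Since $R_{\kappa,s}\ge R_{s,s}>0$, only positive values matter. For $c>0$ let $\phi(x,y)=\frac12(x-y)^2+\frac\beta sxy-c$ and
\[
Q(z)=\int_0^\infty\!\!\int_0^\infty(xy)^{s-1}\phi(x,y)\,\n(x)\n(y)\,dx\,dy
=\Gamma(s)^2f_s^2\left[\frac{s(s+1)}{\kappa+1}R_{\kappa,s}-c\right].
\]
We must show that $Q$ has at most two positive zeros.

\emph{Step 1: linearization.} With $h(v)=1/(1-e^{-v})$, partial fractions give
\[
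\n(x)\n(y)=\n(x)h(x-y)+\n(y)h(y-x).
\]
Insert this in the region $|x-y|>\delta$, use the symmetry of $\phi$, and let $\delta\to0$. The result is
\begin{equation}\label{Q}
\frac{Q(z)}{2z}=\int_0^\infty\frac{x^{s-1}G(x)}{z+e^x}\,dx,\qquad
G(x)={\rm PV}\!\int_{-\infty}^\infty(x-v)_+^{s-1}\phi(x,x-v)h(v)\,dv .
\end{equation}
The limit is justified by dominated convergence. Indeed, $h(v)-1/v$ is bounded near $0$, $h$ decays exponentially at $-\infty$, and the remaining factor is $C^1$ with polynomial growth. So the truncated integrals are polynomially bounded in $x$, uniformly in $\delta$, and $G$ is continuous.

Let $h_1(v)=\ln|1-e^v|$ and $h_2(v)=\int_{-\infty}^vh_1$, so that $h_1'=h$ and $h_2(0)=-\pi^2/6$. Write $y=x-v$ and $xy=y^2+vy$. Two integrations by parts give
\[
{\rm PV}\!\int(y_+^{s+1}+vy_+^s)h\,dv=s\int(y_+^s+vy_+^{s-1})h_1\,dv=s\int y_+^{s-1}(vh_1+sh_2)\,dv ,
\]
because the boundary terms at $v=\pm\delta$ add up to $O(\delta\ln\delta)$. Therefore
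\begin{equation}\label{G}
G(x)={\rm PV}\!\int(x-v)_+^{s-1}h(v)[\psi(v)-c]\,dv,\qquad
\psi=\frac{v^2}2+(1-e^{-v})B,\quad B=\beta(vh_1+sh_2).
\end{equation}

\emph{Step 2: $\psi-c$ has at most one zero on each half line.} For $v=-\xi<0$ we have $\psi=\xi^2/2+\beta(sY_2-\xi Y_1)$, where
\[
Y_p(\xi)=(e^\xi-1)\sum_{j\ge1}\frac{e^{-j\xi}}{j^p}=1-\sum_{j\ge1}\left[\frac1{j^p}-\frac1{(j+1)^p}\right]e^{-j\xi}.
\]
This series shows that $Y_1<1$, that $\xi Y_1'\le\xi/[2(e^\xi-1)]\le\frac12$, and that $sY_2'\ge\frac94e^{-\xi}\ge\frac94(1-\xi)$. Hence
\[
\frac{d\psi}{d\xi}=\xi+\beta(sY_2'-Y_1-\xi Y_1')\ge\xi+\beta\left(\frac34-\frac94\xi\right)\ge\frac\xi4>0 .
\]
For $v>0$ it suffices to show that $\psi'>0$ wherever $\psi>0$. At such a point $e^{-v}B>-v^2/[2(e^v-1)]>-v/2$, so
\[
\psi'=v+e^{-v}B+\beta v+\beta(s+1)(1-e^{-v})h_1>\frac v2+\beta(s+1)(1-e^{-v})h_1 .
\]
If $v\ge\ln2$, then $h_1\ge0$ and we are done. If $v<\ln2$, then $\ln v\le h_1<0$ and $h_2\le-\pi^2/6$. In that case $\psi>0$ forces $\beta s(1-e^{-v})<3v^2/\pi^2$. With $(s+1)/s\le\frac43$ and $v|\ln v|\le1/e$ we get
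\[
\beta(s+1)(1-e^{-v})|h_1|\le\frac4{\pi^2}v^2|\ln v|<\frac v2 ,
\]
so again $\psi'>0$.

\emph{Step 3: counting zeros.} By Step 2, and since $\psi(0)=0$, the function $h(\psi-c)$ has at most three sign changes: one at $0$ and at most one on each side. This remains true if it is set to zero on $|v|\le\delta$. Apply (K) with $\alpha=s-1\ge2$ and let $\delta\to0$. A pointwise limit cannot have more sign changes, so $G$ has at most three.

Since $Q=O(z^2)$, the first integral in (\ref{Q}) vanishes at $z_0=0$. Suppose it also vanishes at distinct $z_1,z_2,z_3>0$. Taking linear combinations,
\[
\int_0^\infty\frac{x^{s-1}G(x)P(e^x)}{\prod_{j=0}^3(z_j+e^x)}\,dx=0
\]
for every polynomial $P$ of degree at most three. We can choose $P\not\equiv0$ with $G(x)P(e^x)\ge0$. Then $G\equiv0$ and $Q\equiv0$, contrary to (\ref{low}). This proves the first claim.

If $\eta_1,\eta_2$ were as in the second claim, then by (\ref{Rp}) the maximum of $R_{\kappa,s}$ on $[\eta_1,\eta_2]$ would exceed both end values. Since $R_{\kappa,s}\to\infty$ as $\eta\to\infty$, some value would be taken three times.
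\end{proof}

The levels below $\theta_{s-1}$ are reached by induction in $s$.

\begin{lemma}\label{mono}
For $s\ge3$ we have $\omega_s'\ge0$ wherever $\omega_s<\theta_s$. In particular $\omega_s\ge\frac12$ for all $\eta$.
\end{lemma}
\begin{proof}
Suppose $\omega_s(\eta_1)<\theta_s$ and $\omega_s'(\eta_1)<0$. Lemma \ref{two} excludes $\omega_s(\eta_1)\ge\theta_{s-1}$. Applied with $\kappa=s-1$, it then gives
\begin{equation}\label{below}
\omega_s\le\theta_{s-1}\quad\text{on }(-\infty,\eta_1].
\end{equation}
For $3\le s\le4$ this contradicts (\ref{highw}), because $\theta_{s-1}\le\frac12$.

Let $s>4$ and assume the lemma for $s-1$. From (\ref{defs}),
\[
[\ln(r_p-r_{p+1})]'=\frac{q_p-q_{p+1}}{r_p-r_{p+1}}=\frac1{\omega_pr_{p-1}}-\frac1{r_p},
\qquad \omega_{s-1}r_{s-2}=r_{s-1}(\omega_{s-1}+q_s).
\]
Subtracting the case $p=s-1$ from the case $p=s$ yields
\begin{equation}\label{flow}
r_{s-1}\frac{\omega_s'}{\omega_s}=\frac1{\omega_s}-\Phi(\omega_{s-1},q_s),\qquad
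\Phi(\omega,q)=\frac q{1-q}+\frac1{\omega+q}.
\end{equation}
Here $\partial_\omega\Phi<0$, and $\partial_q\Phi=(1-q)^{-2}-(\omega+q)^{-2}$ is negative when $0<\omega<1-2q$. By Lemma \ref{basic} this condition holds for $\omega=\omega_{s-1}$ and all $q\in[0,q_s]$.

By (\ref{highw}), $\omega_s'$ is initially positive, so it has a first zero $\eta_0<\eta_1$, where $\omega_s''\le0$. At $\eta_0$,
\[
1/\omega_s=\Phi(\omega_{s-1},q_s)<\Phi(\omega_{s-1},0)=1/\omega_{s-1}.
\]
With (\ref{below}) this gives $\omega_{s-1}<\theta_{s-1}$, and so $\omega_{s-1}'(\eta_0)\ge0$ by induction. Also $q_s'>0$ by Lemma \ref{basic}. Differentiating (\ref{flow}) at $\eta_0$ now gives the contradiction
\[
r_{s-1}\frac{\omega_s''}{\omega_s}=-\omega_{s-1}'\,\partial_\omega\Phi-q_s'\,\partial_q\Phi>0 .
\]
Finally, $\omega_s$ starts above $\frac12$ and cannot decrease while it is below $\frac12\le\theta_s$. Hence $\omega_s\ge\frac12$.
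\end{proof}

\subsection{Traps with $\chi<3$}
Here (K) is not available. We vary $s$ at fixed $\eta$ instead.

\begin{lemma}\label{small}
For $0<s<3$ we have $\omega_s>\theta_s$ for all $\eta$.
\end{lemma}
\begin{proof}
For $s\le1$ this holds because $\theta_s\le0$. For $p>0$ put $M_p=\int_0^\infty x^{p-1}\n\,dx$ and $L_p=M_{p+1}/M_p=pr_p$. By the Cauchy--Schwarz inequality, $L_{p+1}>L_p$. For $s>1$ let
\[
D_s=L_{s+1}-2L_s+L_{s-1}=(s+1)(r_{s-1}-r_s)(\theta_s-\omega_s).
\]
Lemma \ref{mono} gives $D_3\le0$. We show that $\partial_sD_s>0$ at every zero of $D_s$, which then implies $D_s<0$ on $(1,3)$.

If $D_s=0$, then $L_p=(p+\alpha)/\gamma$ for $p=s-1,s,s+1$, with $\gamma>0$ and $s-1+\alpha>0$. So for a suitable $C>0$, the moments $\tilde M_p$ of $\tilde n=Cx^\alpha e^{-\gamma x}$ equal $M_p$ at the four points $p=s-1,\dots,s+2$. By (D), $\n-\tilde n$ changes sign at least four times. On the other hand,
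\[
x^2\,\partial_x^2\ln(\n/\tilde n)=\alpha-x^2\n(1-\n).
\]
The right side has at most two zeros, since $x^2\n(1-\n)$ is strictly log-concave, and it has none if $\alpha\le0$. By Rolle's theorem there are exactly four sign changes and $\alpha>0$. Thus $\n>\tilde n$ near $x=0$, and the sign pattern is $+,-,+,-,+$.

By (D), the four zeros of $E(p)=\ln(M_p/\tilde M_p)$ are simple, and its slopes there have the signs $-,+,-,+$. For $p=s-1,s,s+1$ we have $\partial_pL_p=1/\gamma+L_p[E'(p+1)-E'(p)]$. Hence
\begin{align*}
\partial_sD_s={}&L_{s+1}[E'(s+2)-E'(s+1)]+2L_s[E'(s)-E'(s+1)]\\
&+L_{s-1}[E'(s)-E'(s-1)],
\end{align*}
and all three terms are positive.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $s=\chi$. The limiting values are given by (\ref{low}) and (\ref{high}). Since $R_{\kappa,s}$ is analytic and not constant, monotonicity on an interval is automatically strict.

(a) For $s\ge3$, Lemma \ref{mono} gives $\omega_s\ge\theta_3\ge\theta_\kappa$. For $s<3$, Lemma \ref{small} gives $\omega_s>\theta_s\ge\theta_\kappa$. By (\ref{Rp}), $R_{\kappa,s}$ increases with $\eta$, so it decreases with $T$.

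(b) Now $\frac12<\theta_\kappa\le\theta_s$. By (\ref{highw}), $\omega_s<\theta_\kappa$ for very negative $\eta$. This cannot hold for all $\eta$, since $R_{\kappa,s}\to\infty$. By Lemma \ref{mono}, once $\omega_s$ reaches $\theta_\kappa$ it never falls below it again. So there is an $\eta_*$ with $R_{\kappa,s}'<0$ for $\eta<\eta_*$ and $R_{\kappa,s}'\ge0$ for $\eta\ge\eta_*$.

(c) By (\ref{N}) and Lemma \ref{basic}, $d(Tr_s)/dT=r_{s-1}[1-(s+1)q_s]>0$. Since
\[
\frac{R_{\kappa,s}}{\kappa+1}=\frac{R_{s,s}}{s+1}+\left(\frac s{s+1}-\frac\kappa{\kappa+1}\right)r_s^2,
\]
it suffices to treat $\kappa=s$. From $R_{s,s}=r_s^2[1-(s+1)q_{s+1}]$, (\ref{N}) and (\ref{Rp}),
\[
\frac1{Tr_s^2}\frac{d(T^2R_{s,s})}{dT}=2-(s+1)(s+2)q_{s+1}+s(s-1)\frac{q_s}{1-q_s}.
\]
Put $J=1/q_{s+1}$. Lemma \ref{basic} gives $J>s+2$ and $1/(J-2)<q_s/(1-q_s)<1/s$. For $s<1$ the right side therefore exceeds $2-(s+1)+(s-1)=0$. For $s\ge1$ it is at least
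\[
2-\frac{(s+1)(s+2)}J+\frac{s(s-1)}{J-2}=\frac{2(J-s-1)(J-s-2)}{J(J-2)},
\]
which is positive. \qed

\subsection{Proof of Theorem \ref{depth}}
Let $V(s,\eta)=sR_{s,s}$, the variance of $x$. Its minimizer $\eta_*(s)$ is the only sign change of the jointly continuous function $\partial_\eta V$. So $\eta_*$ and $V_*$ are continuous in $s>3$.

\emph{Monotonicity.} Put $u(x)=(x-\av x)^2-V$. Differentiation and an integration by parts give
\[
\partial_sV=\av{u\ln x},\qquad\partial_\eta V=\av{uA}=(s-1)\av{u/x}.
\]
At $\eta_*$ the quadratic $u$ is orthogonal to $1$ and $1/x$, so both of its zeros are positive. Now $\ln x$ is a strictly convex function of $1/x$. After we subtract its chord through these two zeros, it has the sign of $u$. Hence $\partial_sV>0$ at $\eta_*$, and
\[
V_*(s_1)\le V(s_1,\eta_*(s))<V_*(s)
\]
for all $s_1$ slightly below $s$. On any compact interval the continuous function $V_*$ can thus attain its minimum only at the left end. So it is strictly increasing.

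\emph{The limit $s\downarrow3$.} There are arbitrarily negative $\eta$ with $\partial_\eta V(3,\eta)>0$, and each such inequality persists for $s$ near $3$. Hence $\eta_*\to-\infty$. Equation (\ref{high}) is uniform near $s=3$, so $V_*\to3$.

\emph{The limit $s\to\infty$.} For $\eta>0$ the variable $y=x-\eta$ has the weight
\[
\frac{(1+y/\eta)_+^{s-1}}{1+e^y}\le\frac{e^{(s-1)y/\eta}}{1+e^y}.
\]
If $(s-1)/\eta\to a\in(0,1)$, dominated convergence shows that the total weight tends to $\int e^{ay}(1+e^y)^{-1}dy=\pi/\sin\pi a$, and that
\begin{equation}\label{lim}
V\to\frac{d^2}{da^2}\ln\frac\pi{\sin\pi a}=\frac{\pi^2}{\sin^2\pi a}.
\end{equation}
Taking $a=\frac12$ and using monotonicity, we get $V_*<\pi^2$ for all $s>3$.

Now take $\eta=\eta_*(s)$. The Cram\'er--Rao inequality gives
\[
\frac1{\pi^2}<\frac1{V_*}\le\av{-\partial_x^2\ln(x^{s-1}\n)}=\frac{f_{s-2}}{(s-2)f_s}+\av{\n(1-\n)}\le\frac1{s-2}+\av{e^{-|y|}}.
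\]
So $\av{e^{-|y|}}$ stays away from zero. The variance is bounded, so by Chebyshev's inequality $\av y$ is bounded, and the distributions of $y$ are tight. Also $\eta_*=sr_s-\av y\ge s-O(1)$, so every limit point $a$ of $(s-1)/\eta_*$ lies in $[0,1]$. If $a$ were $0$ or $1$, the total weight would diverge by Fatou's lemma, while the weight of each bounded interval would stay bounded. This contradicts tightness. Hence (\ref{lim}) applies, and $V_*<\pi^2$ forces $a=\frac12$. Therefore $V_*\to\pi^2$ and $\eta_*\sim2s$. Finally (\ref{N}) gives $(\tau\eta_*)^{-s}=(s/\eta_*)(\pi+o(1))\to\pi/2$, so $\tau\eta_*\to1$. \qed

\section{Energy fluctuation with exclusion statistics}
The effect of interactions was left open in \cite{frdh}. One dimensional fermions with the pair interaction $\propto g(g-1)/r^2$ behave as an ideal gas with Haldane--Wu exclusion statistics \cite{haldane,wu,ms}, and this description extends to traps in the Thomas--Fermi approximation \cite{sen}. We take it as our model, so that $\epsilon$ is now the quasiparticle energy. The occupation number is
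\[
\n=\frac1{W+g},\qquad W^g(1+W)^{1-g}=e^{x-\eta},
\]
and $g=1$ is the ideal Fermi gas. Define $f_s$ by (\ref{f}) with $A=-\partial_x\ln\n$. Then (\ref{mom})--(\ref{Rp}) and the second equation of (\ref{N}) are unchanged.

\begin{theorem}\label{excl}
Let $g>0$ and $\chi>0$. For $\kappa\le\min(1,\chi)$, the scaled fluctuation $R_{\kappa,\chi}$ decreases strictly with $T$ if and only if $g\ge\frac12$. For $g\ge\frac12$ and every $\kappa\le\chi$, the unscaled fluctuation increases strictly with $T$.
\end{theorem}
\begin{proof}
From $dW/dx=W(1+W)/(W+g)>0$ we find
\[
\frac1A=\frac{(W+g)^2}{W(1+W)},\qquad-\frac d{dx}\frac1A=\frac g{W(1+W)}+\frac{2g-1}{1+W}.
\]
For $g\ge\frac12$ the last expression is positive and strictly decreasing. So $1/A$ is strictly decreasing and strictly convex, and the proofs of Lemma \ref{basic} and Theorem \ref{main}(c) apply. For $\kappa\le1$ we have $\omega_\chi>0\ge\theta_\kappa$, and (\ref{Rp}) gives the monotonicity of $R_{\kappa,\chi}$.

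Conversely, $\n=ze^{-x}-(2g-1)z^2e^{-2x}+O(z^3e^{-3x})$, so
\[
R_{\kappa,\chi}=1+(2g-1)(3-\kappa)2^{-\chi-2}z+O(z^2).
\]
For $g<\frac12$ and $\kappa\le1$ this approaches $1$ from below as $T\to\infty$, so it cannot be decreasing.
\end{proof}

\section{Results and Discussion}
By Theorem \ref{main}, the scaled fluctuation of the ideal Fermi gas has no local maximum, either above or below its classical value. This proves the observation made from plots in \cite{bmb,frdh}. The monotone behaviour of the two cases studied in \cite{bmb}, $\chi=3/2$ and $\chi=3$, is nevertheless not general. For a nonrelativistic gas in three dimensions with all $n_i=n$, the theorem gives the following.
\begin{center}
\begin{tabular}{lcc}
\hline
Observable & $\kappa$ & Dip below the classical value\\
\hline
total energy & $3/2+3/n$ & exactly when $n<2$\\
potential energy & $3/n$ & exactly when $n<1$\\
kinetic energy & $3/2$ & never\\
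\hline
\end{tabular}
\end{center}
Every such trap that is softer than harmonic therefore shows a dip. For $1\le n<2$ the kinetic and potential energies each fluctuate more than classically at all temperatures, while their sum fluctuates less than classically at high temperature. The cause is their covariance $\chi_0(\chi-\chi_0)(kT)^2r_\chi(r_{\chi+1}-r_\chi)$, which is negative for fermions and zero in a classical gas. For linear dispersion ($l=1$) in three dimensions, the box is the borderline case and any finite $n_i$ produces a dip.

The classical identity $\Delta\epsilon^2=\chi(kT)^2$ holds at no finite temperature when $\chi\le3$, and at exactly one when $\chi>3$. Theorems \ref{main} and \ref{depth} also give the bound
\[
\Delta\epsilon^2>\min(\chi,3)\,(kT)^2
\]
for all power law traps and all temperatures, and the number $3$ cannot be raised. On the other hand, the minimum of $\Delta\epsilon^2/(kT)^2$ stays below $\pi^2$ however large the classical value $\chi$ is. So the dip is a large effect for large $\chi$: at its bottom the fluctuation is less than $\pi^2/\chi$ times the classical one.

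For the inverse square gas we have $d=1$, $l=2$ and $\chi=\frac12+\frac1n$. For $g\ge\frac12$, Theorem \ref{excl} rules out both a hump and a dip in the total energy fluctuation for harmonic and steeper traps, and in the kinetic energy fluctuation for every $n$.

\section{Conclusion}
We have classified the temperature dependence of the one particle energy fluctuation of the ideal Fermi gas for all power law traps and dimensions, in the semiclassical thermodynamic limit. There is never a hump, and a single dip appears exactly when the exponent $\kappa$ of the observable exceeds $3$. For interacting fermions our result is partial. It concerns the exclusion statistics model, and it fixes the shape of the scaled fluctuation only for $\kappa\le1$ and $g\ge\frac12$. General interactions and the massive relativistic gas with antiparticles remain open.

\end{document}
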